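# Iso-spectral deformations on Kac–Moody algebras and their completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kodama and Ye solved the generalized Toda equation, for a general matrix and on simple Lie algebras, by a determinant formula. We extend the formula to every symmetrizable Kac–Moody algebra. For an open cone of initial data, not assumed symmetric, it holds globally in time, and the only singularities for positive time are the zeros of finitely many tau functions. We also solve the symmetric equation with infinitely many nonzero root components. For hyperbolic algebras, including $E_{10}$, this gives global well-posedness in the energy space on the whole future timelike cone, and global solutions for future null data at which the equation is defined. Finally, we give a necessary and sufficient condition for the sorting property, and a criterion for blowing up.

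**Mathematics Subject Classifications (2020).** 37K10, 17B67, 37J35

## 1. Introduction

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be the complex Kac–Moody algebra of an indecomposable symmetrizable $n\times n$ generalized Cartan matrix $A$. Write $L=X_-+h+X_+$, where $X_\pm=\sum_{\alpha>0}X_{\pm\alpha}$. Our subject is the generalized Toda equation

$$\frac{d}{dt}L=[P,L],\qquad P=X_+-X_-,\qquad L(0)=L_0. \tag{1.1}$$

With $\mathfrak h$ and $\mathfrak h^*$ identified by the invariant form $(\cdot|\cdot)$, its components are

$$\begin{aligned}
\dot h&=2\sum_{\alpha>0}(X_\alpha|X_{-\alpha})\,\alpha,\\
\dot X_\alpha&=-\alpha(h)X_\alpha+2\sum_{\beta>0}[X_{\alpha+\beta},X_{-\beta}],\\
\dot X_{-\alpha}&=-\alpha(h)X_{-\alpha}+2\sum_{\beta>0}[X_\beta,X_{-\alpha-\beta}].
\end{aligned}\tag{1.2}$$

For a diagonalizable matrix $L_0$, Kodama and Ye [KY] solved (1.1) by determinants, extending the method of Kodama and McLaughlin [KM]. They deduced the solution on simple Lie algebras, and gave sufficient conditions for sorting and for blowing up. Non-diagonalizable matrices were treated in [CFS], and non-generic asymptotics of totally nonnegative Kostant–Toda flows in [KW]. The solution of Toda equations by factorization and highest weight vectors goes back to Kostant [Ko] and Symes [Sy]. For affine algebras it goes back to Reyman and Semenov-Tian-Shansky [RS] and to Goodman and Wallach [GW].

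Much less is known in indefinite type. There are series solutions for systems built on the simple roots [LS]. Truncation in height is consistent [P, DKN], but the solutions need not be meromorphic [P], and the Painlevé test points to non-integrability [GIM].

For $E_{10}$ and symmetric $L$, equation (1.1) is the geodesic equation of Damour, Henneaux and Nicolai [DHN]. Its general solution has been written as a formal exponential [DHN, KN], and explicit solutions have been found on small subalgebras [KN]. Fré and Sorin, who applied the Kodama–Ye formula to supergravity, posed its extension to affine and hyperbolic algebras as an open problem [FS1, §6], [FS2, §12].

We give this extension. The local formula (Theorem 1) is an adaptation of the classical factorization argument. The main results, which to our knowledge are new, are global.

* If $L_0\in\mathfrak g$ lies in an open convex cone $\mathcal T$, then after a diagonal gauge transformation the solution is meromorphic in a sector containing the positive time axis (Theorem 2). In finite type $\mathcal T$ is the whole algebra, so this contains the solution of [KY]. In hyperbolic type $\mathcal T$ contains every element whose Hermitian part is future timelike.
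* For Hermitian data, the formula solves the untruncated system (1.2) in the Hilbert completion of $\mathfrak g$. In hyperbolic type the problem is globally well-posed for all future timelike data, with no smallness or further decay assumption (Theorems 3 and 4, Corollary 1).
* For $L_0\in\mathfrak g\cap\mathcal T$, the sorting property is equivalent to a spectral condition in one highest weight module (Theorem 5).

The paper is arranged as follows. Section 2 contains the basic estimate and defines $\mathcal T$. Section 3 derives the determinant formula, and Section 4 continues it to large times. Section 5 removes the restriction to finitely many roots. Section 6 treats sorting and blowing up. Section 7 gives examples, which show that the light cone and the sector cannot be enlarged in general.

## 2. Preliminary

We use standard facts from [K, Chapters 2, 5, 10, 11]. Normalize the form so that $(\alpha_i|\alpha_i)>0$. Choose fundamental weights $\Lambda_i\in\mathfrak h_{\mathbb R}$ and put $\rho=\sum_i\Lambda_i$. For $\alpha>0$, the number $(\rho|\alpha)$ is comparable to the height of $\alpha$.

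Let $x\mapsto x^*$ be the antilinear anti-involution that fixes $\mathfrak h_{\mathbb R}$ and has $e_i^*=f_i$. We call $x$ *Hermitian* if $x^*=x$. The form $\|x\|^2=(x|x^*)$ is positive definite on $\mathfrak n_\pm$. Adding a Euclidean norm on $\mathfrak h$, we obtain a Hilbert completion $\bar{\mathfrak g}$, the *energy space*.

Let $V=V(\Lambda)$ be the integrable highest weight module with $\Lambda\in\{\Lambda_1,\dots,\Lambda_n,\rho\}$. It has an inner product, linear in the second argument, for which $x^*$ is the adjoint of $x$. Let $N$ act by $1+\operatorname{ht}\beta$ on the weight space of weight $\Lambda-\beta$. Put $\|w\|_s=\|N^sw\|$, denote the corresponding completions by $H^s$, and write $H=H^0$.

Choose an orthonormal basis $v_1,v_2,\dots$ of vectors of weights $\lambda_1=\Lambda,\lambda_2,\dots$, ordered so that $N$ is nondecreasing. Every $L\in\bar{\mathfrak g}$ has a matrix $a_{ij}=\langle v_i,Lv_j\rangle$. Its strictly lower, diagonal and strictly upper parts are $X_-$, $h$ and $X_+$. In $V(\rho)$ we have

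$$\|x^*v_1\|^2=(\rho|\alpha)\|x\|^2\qquad(x\in\mathfrak g_\alpha,\ \alpha>0). \tag{2.1}$$

Thus the first column and the first row determine $X_-$ and $X_+$.

Below, $K$ and $c$ denote positive constants, and $\lesssim$ hides a constant depending only on $\mathfrak g$ and the choices above. The first inequality of the next lemma goes back to Kac and Peterson [KP].

**Lemma 1.** *For a unit vector $w\in V$, define the Hermitian element $\mu\in\mathfrak g$ by $(x|\mu)=\langle w,xw\rangle$. Then*

$$(\mu|\mu)\le(\Lambda|\Lambda). \tag{2.2}$$

*Consequently, for all $L\in\bar{\mathfrak g}$ and $w,w'\in V$,*

$$|\langle w',Lw\rangle|\lesssim\|L\|\,\|w'\|_{1/2}\|w\|_{1/2}. \tag{2.3}$$

*Proof.* The module $V\otimes V$ is an orthogonal sum of modules $V(\nu)$, where $\nu=2\Lambda-\gamma$ is dominant and $\gamma$ is a sum of simple roots. The Casimir operator $\Omega$ acts on $V(\nu)$ by

$$(\nu|\nu+2\rho)=(2\Lambda|2\Lambda+2\rho)-(\gamma|2\Lambda+\nu+2\rho)\le(2\Lambda|2\Lambda+2\rho).$$

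It also acts on $V\otimes V$ as $\Omega\otimes1+1\otimes\Omega+2\sum x_a\otimes x^a$, where $x_a,x^a$ are dual bases of $\mathfrak g$. Its expectation in $w\otimes w$ is therefore $2(\Lambda|\Lambda+2\rho)+2(\mu|\mu)$. This proves (2.2).

Put $r=\|w\|_{1/2}^2$. The Cartan part of $\mu$ is $\Lambda-\beta$, where $\beta$ is a nonnegative combination of simple roots of height $r-1$. If $\mu_+$ is the part of $\mu$ in $\mathfrak n_+$, then (2.2) reads

$$(\beta|\beta)+2\|\mu_+\|^2\le2(\Lambda|\beta). \tag{2.4}$$

Hence $\|\mu\|\lesssim r$. This gives (2.3) for $w'=w$, and polarization gives the general case. ∎

We call $L\in\bar{\mathfrak g}$ *dissipative* if, in each of the $n+1$ modules above,

$$\operatorname{Re}\langle w,Lw\rangle\le-c\|w\|_{1/2}^2+K\|w\|^2\qquad(w\in V) \tag{2.5}$$

for some $c,K>0$. Let $\mathcal T$ be the set of dissipative elements. It is a convex cone containing $\rho$. By (2.3) it is open, and $c,K$ can be chosen locally uniformly. Membership in $\mathcal T$ depends only on the Hermitian part $(L+L^*)/2$.

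In hyperbolic type, the form on $\mathfrak h_{\mathbb R}$ has signature $(n-1,1)$, and the dominant chamber lies in one half of the cone $(h|h)\le0$ [K, §5.10]. The form

$$(L|L)=(h|h)+2\|X_+\|^2 \tag{2.6}$$

on the Hermitian elements of $\bar{\mathfrak g}$ is then also Lorentzian. Such an element is *timelike* if $(L|L)<0$, *null* if $(L|L)=0$, and *causal* in either case. The half-cone containing the timelike vector $\rho$ is the *future*. Two future causal elements have nonpositive product.

**Proposition 1.**

1. *In finite type, $\mathcal T=\mathfrak g$.*
2. *In affine type, with null root $\delta$, the cone $\mathcal T$ contains every $L$ with $\operatorname{Re}\delta(h)>0$.*
3. *In hyperbolic type, $\mathcal T$ contains every $L$ whose Hermitian part is future timelike. If $L$ is Hermitian and future causal, then $\langle w,Lw\rangle\le0$ on $V$.*

*Proof.* In finite type $V$ is finite-dimensional, and there is nothing to prove. In the other cases we use the notation of the preceding proof.

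In affine type the form on the real span of the roots is positive semidefinite, with kernel $\mathbb R\delta$. Thus (2.4) gives $\mu=-r\delta/\operatorname{ht}\delta+O(\sqrt r)$, which implies (2.5).

In hyperbolic type $(\mu|\mu)\le(\Lambda|\Lambda)\le0$ and $(\rho|\mu)=(\rho|\Lambda)-(\rho|\beta)\le-cr$. So $\mu$ is future causal, and $(L|\mu)\le0$ for every future causal $L$. If $L$ is future timelike, so is $L-\varepsilon\rho$ for small $\varepsilon>0$. Then $(L|\mu)\le\varepsilon(\rho|\mu)\le-\varepsilon cr$. ∎

## 3. Inverse scattering method

Let $\mathfrak g^{(m)}$ be the sum of $\mathfrak h$ and the root spaces with $|\operatorname{ht}\alpha|\le m$. By (1.2), this finite-dimensional space is invariant under the flow. For $L_0\in\mathfrak g$, we mean by the solution the one in $\mathfrak g^{(m)}$ for large $m$. It is holomorphic near $t=0$ and conserves $(L|L)$.

In each module $V$, define a lower triangular matrix $B_-$ and an upper triangular matrix $B_+$ by

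$$\dot B_-=B_-(h+2X_-),\qquad \dot B_+=(h+2X_+)B_+,\qquad B_\pm(0)=I. \tag{3.1}$$

These equations close on every leading principal block. The moments used in [KY] are replaced by

$$c_{ij}(t)=\sum_{k\ge0}\frac{(2t)^k}{k!}\langle v_i,L_0^kv_j\rangle. \tag{3.2}$$

**Proposition 2.** *The series (3.2) converge in every disc about $0$ in which $L(t)$ is holomorphic. With $C=(c_{ij})$, we have*

$$L_0B_-=B_-L,\qquad B_+L_0=LB_+,\qquad C=B_-B_+,\qquad \dot C=2B_-LB_+. \tag{3.3}$$

*Proof.* The matrices $L$ and $L_0$ have finitely many nonzero entries in each row and column, so all the products involve finite sums.

Since $h+2X_-=L-P$, the matrix $Z=L_0B_--B_-L$ satisfies $\dot Z=Z(L-P)$ and $Z(0)=0$. Each row of $Z$ is supported in a fixed finite set. It therefore solves a finite homogeneous linear system, and $Z=0$. The same argument on columns proves the second identity.

Now $(B_-B_+)^{\cdot}=2B_-LB_+=2L_0B_-B_+$. The entries of $B_-B_+$ are holomorphic in the disc, and this equation shows that their Taylor series are (3.2). ∎

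Put $D_k=\det(c_{ij})_{1\le i,j\le k}$ and $D_0=1$. Let $\Delta^{(k)}_{ij}$ be the cofactor of $c_{ij}$ in $D_k$. Let $\tau_i$ be the function $c_{11}$ of the module $V(\Lambda_i)$, and put $q(t)=\int_0^th(s)\,ds$.

**Theorem 1.** *For every $L_0\in\mathfrak g$, the solution near $t=0$ is*

$$a_{ij}(t)=\frac{1}{2\sqrt{D_iD_{i-1}D_jD_{j-1}}}\sum_{k\le i}\sum_{l\le j}\Delta^{(i)}_{ki}\,\dot c_{kl}\,\Delta^{(j)}_{jl}. \tag{3.4}$$

*Moreover,*

$$q=th_0+\sum_{i=1}^n\Big(\tfrac12\log\tau_i-t\Lambda_i(h_0)\Big)\alpha_i^\vee, \tag{3.5}$$

*and there are constants $\kappa_k$ such that*

$$\frac{D_k}{D_{k-1}}=e^{2\lambda_k(q)}=e^{\kappa_kt}\prod_{i=1}^n\tau_i^{\lambda_k(\alpha_i^\vee)}. \tag{3.6}$$

*Proof.* By (3.1), $B_-=M_-e^q$ and $B_+=e^qM_+$, where $M_\pm$ are triangular with unit diagonal. Thus

$$C=M_-e^{2q}M_+,\qquad 2L=e^{-q}M_-^{-1}\dot CM_+^{-1}e^{-q}. \tag{3.7}$$

Taking leading minors gives the first equality in (3.6). In particular $\tau_i=e^{2\Lambda_i(q)}$. Since $\dot h$ lies in the span of the coroots, (3.5) follows, and then the rest of (3.6).

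By Cramer's rule, $(M_-^{-1})_{ik}=\Delta^{(i)}_{ki}/D_{i-1}$ and $(M_+^{-1})_{lj}=\Delta^{(j)}_{jl}/D_{j-1}$. Substitution in (3.7) proves (3.4). ∎

Although there are infinitely many determinants $D_k$ outside finite type, (3.6) shows that only $n$ functions control their zeros. Note also that $c_{11}=\tau_1\cdots\tau_n$ in $V(\rho)$.

## 4. Isospectral flows on Kac–Moody algebras

The series (3.2) may have a finite radius of convergence. We continue them by identifying them with matrix coefficients of a semigroup.

**Lemma 2.** *For $L_0\in\mathfrak g$ and $w\in V$, there is $K$ such that $\|L_0^kw\|\le K^kk!\,\|w\|$ for all $k$.*

*Proof.* Let $L_0\in\mathfrak g^{(m)}$. If $u$ is supported in $N\le d$, then $L_0u$ is supported in $N\le d+m$. Taking $w'=L_0u$ in (2.3) gives $\|L_0u\|\lesssim(d+m)\|L_0\|\|u\|$. Now iterate. ∎

Define the gauge transform

$$\widetilde L=\operatorname{Ad}(e^q)L=h+\sum_{\alpha}e^{\alpha(q)}X_\alpha,$$

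where the sum is over all roots.

**Theorem 2.** *Let $L_0\in\mathfrak g$, and let $\Sigma=\{t\in\mathbb C: tL_0\in\mathcal T\}$. Then all the functions $c_{ij}$ continue holomorphically to $\Sigma$. The function $\widetilde L$ is meromorphic on $\Sigma$, and its poles are exactly the zeros of $\tau_1\cdots\tau_n$. Along every path in $\Sigma$ that avoids these zeros, (3.4) and (3.5) give the continuation of the solution.*

*If $L_0\in\mathcal T$, then $\Sigma$ contains a sector about the positive axis. If $L_0$ is also Hermitian, then $\Sigma$ contains the half-plane $\operatorname{Re}t>0$.*

*Proof.* First let $L_0\in\mathcal T$. By (2.3) and (2.5), the form $-\langle w',L_0w\rangle$ is closed and sectorial on $H^{1/2}$. Its associated operator $-S$ is m-sectorial, so $e^{tS}$ is a holomorphic semigroup on $H$ [Ka, Theorems VI.2.1 and IX.1.24]. Since $L_0V\subset V$, we have $S^kw=L_0^kw$ for $w\in V$. Taylor's formula gives, for $0\le t\le1$,

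$$\Big\|e^{2tS}w-\sum_{k<p}\frac{(2t)^k}{k!}L_0^kw\Big\|\le K\frac{(2t)^p}{p!}\|L_0^pw\|.$$

By Lemma 2, the right side tends to zero as $p\to\infty$ when $t$ is small. Hence

$$c_{ij}(t)=\langle v_i,e^{2tS}v_j\rangle, \tag{4.1}$$

and this continues $c_{ij}$ to a sector about the positive axis.

For general $L_0$, apply this argument to $\omega L_0$ for each $\omega\in\Sigma$. The germ of $c_{ij}$ then continues along every ray of $\Sigma$, and so to all of $\Sigma$.

The identities of Section 3 and the equation (1.1) persist under continuation. By (3.7),

$$2\widetilde L=M_-^{-1}\dot CM_+^{-1}e^{-2q}.$$

Each entry on the right is a polynomial in the $c_{ij}$, the $\dot c_{ij}$ and the $D_k^{-1}$. By (3.6), it is holomorphic wherever $\tau_1\cdots\tau_n\ne0$. Together with (2.1) and (3.5), this shows that $\widetilde L$ is meromorphic and has no other poles. Conversely, $\Lambda_i(h)=\dot\tau_i/(2\tau_i)$ has a pole at each zero of $\tau_i$.

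The last two assertions hold because $\mathcal T$ is an open cone defined by a condition on the Hermitian part. ∎

Since $e^{2\alpha(q)}$ is meromorphic, the choice of path affects only the signs of the components $X_\alpha$.

For Hermitian data we can also determine the life span without any cone condition. The corresponding use of spectral measures for infinite Jacobi matrices is found in [IV] and [Z]. Write $L=h+X+X^*$ with $X=X_+$, and put

$$\|X\|_{1/2}^2=\sum_{\alpha>0}(\rho|\alpha)\|X_\alpha\|^2.$$

The flow preserves Hermitian elements, and (1.2) gives

$$\frac d{dt}\rho(h)=2\|X\|_{1/2}^2,\qquad \|\dot h\|\lesssim\|X\|_{1/2}^2. \tag{4.2}$$

We shall use Landau's theorem: the Laplace transform of a positive measure is singular at its real abscissa of convergence, if that abscissa is finite [W, Chapter II, §5].

**Proposition 3.** *Let $L_0\in\mathfrak g$ be Hermitian. It is essentially self-adjoint on $V(\rho)$. Let $S$ be its closure, and let $\sigma_j$ be the spectral measure of $v_j$. The forward life span of the solution is*

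$$T=\sup\Big\{t:\int e^{2tz}\,d\sigma_1(z)<\infty\Big\}.$$

*On $[0,T)$ the solution is given by (3.4), with $c_{ij}=\langle e^{tS}v_i,e^{tS}v_j\rangle$.*

*Proof.* By Lemma 2, $V$ consists of analytic vectors. Nelson's theorem [N] gives essential self-adjointness, and $c_{jj}(t)=\int e^{2tz}d\sigma_j$ for small $|t|$.

Let $T'$ be the life span. The entries of $B_-B_+$ are real analytic on $[0,T')$. By Landau's theorem, all the integrals converge there. Thus $T'\le T$, and the stated formula holds on $[0,T')$ by analyticity.

If $T'<T$, then $\rho(h)=\dot c_{11}/(2c_{11})$ is bounded on $[0,T')$. By (4.2), $h$ is bounded. By conservation of (2.6), so is $X$. This contradicts the definition of $T'$. ∎

## 5. Completion of the root spaces

We now take Hermitian data in $\bar{\mathfrak g}$, so that (1.2) is an infinite system. In this section $V=V(\rho)$, and $A$ is nonsingular or affine. This includes every hyperbolic type. The weights of $V$ then span $\mathfrak h^*$, so each component of $L$ is determined by finitely many matrix entries.

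**Lemma 3.** *For $X$ in the closure of $\mathfrak n_+$ with $\|X\|_{1/2}<\infty$, and for $z\in H^1$,*

$$\|X^*z\|\lesssim\|X\|\,\|z\|_1+\|X\|_{1/2}\|z\|_{1/2}. \tag{5.1}$$

*Proof.* For $J=1,2,4,\dots$, let $Q_J$ be the projection onto $J\le N<2J$. Let $z'_J$ and $z''_J$ be the parts of $z$ in $N<J/2$ and in $J/2\le N<2J$. Let $X^{[J]}$ be the part of $X$ with heights between $J/2$ and $2J$. Since $X^*$ raises $N$,

$$Q_JX^*z=Q_J(X^{[J]})^*z'_J+Q_JX^*z''_J.$$

By (2.3),

$$\begin{aligned}
\|Q_JX^*z\|&\lesssim J^{1/2}\big(\|X^{[J]}\|\|z\|_{1/2}+\|X\|\|z''_J\|_{1/2}\big)\\
&\lesssim\|X^{[J]}\|_{1/2}\|z\|_{1/2}+\|X\|\|z''_J\|_1.
\end{aligned}$$

Square this and sum over $J$. ∎

The first series in (1.2) is now $2\sum\|X_\alpha\|^2\alpha$. It converges exactly when $\|X\|_{1/2}<\infty$. In that case Lemma 3 shows that $Lv_j$ and $Pv_j$ lie in $H$, and are the limits of the corresponding vectors for the height truncations of $L$. So all the series in (1.2) converge when summed by height. The system is equivalent to

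$$\dot a_{ij}=-\langle Pv_i,Lv_j\rangle-\langle Lv_i,Pv_j\rangle, \tag{5.2}$$

whose right side is bounded by $K_{ij}(\|h\|^2+\|X\|_{1/2}^2)$.

By a *solution* we mean a continuous curve of Hermitian elements of $\bar{\mathfrak g}$, with $\|X\|_{1/2}^2$ locally integrable, that satisfies (5.2) in integrated form. The integrability condition is no extra restriction, since the integrated equation for $h$ requires it.

**Theorem 3.** *Let $L_0\in\bar{\mathfrak g}$ be Hermitian, and suppose that the form $\langle w,L_0w\rangle$ on $V$ is bounded above and closable. Let $S$ be the self-adjoint operator associated with its closure. Then (3.4) and (4.1) define a solution on $[0,\infty)$ with initial value $L_0$.*

*This solution conserves $(L|L)$, has $\|X(t)\|_{1/2}<\infty$ for every $t>0$, and converges in norm to an element of $\mathfrak h_{\mathbb R}$ as $t\to\infty$.*

*Proof.* Since $e^{tS}$ is injective, every $D_k(t)$ is positive. Thus (3.4) defines a Hermitian matrix $L(t)$ with smooth entries for $t>0$.

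*Step 1: the matrix belongs to $\bar{\mathfrak g}$.* For $\varepsilon>0$, the form of $-(L_0+\varepsilon\rho)$ is closed on $H^{1/2}$. After addition of the constants $\varepsilon(\rho|\rho)$, these forms decrease to the form of $-L_0$ as $\varepsilon\downarrow0$. By (2.3), the latter has the same closure on $H^{1/2}$ as on $V$.

A decreasing family of closed forms, bounded below and with closable limit, converges to the closure of that limit in the strong resolvent sense [Ka, Theorem VIII.3.11]. For fixed $\varepsilon$, truncating $L_0$ at a large height changes the form by $o(1)\|w\|_{1/2}^2$, and this gives norm resolvent convergence [Ka, Theorem VI.3.6].

A diagonal choice yields Hermitian elements $L_0^{(k)}\in\mathfrak g$ tending to $L_0$. Their operators $S_k$ are uniformly bounded above and tend to $S$ in the strong resolvent sense. By Proposition 3, the solutions $L^{(k)}(t)$ are global and are given by (3.4).

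For $t>0$, the functions $z^pe^{2tz}$ are bounded and continuous on a half-line containing all the spectra. So the $c_{ij}^{(k)}(t)$ and all their derivatives converge, and $L^{(k)}(t)\to L(t)$ entrywise. By (4.2),

$$4\|X^{(k)}(t)\|_{1/2}^2=\frac{d^2}{dt^2}\log c_{11}^{(k)}(t),$$

which is bounded in $k$. The convergence therefore holds in the norm of $\bar{\mathfrak g}$. We conclude that $L(t)\in\bar{\mathfrak g}$, that $\|X(t)\|_{1/2}<\infty$, and that $(L(t)|L(t))=(L_0|L_0)$.

*Step 2: the equation.* As in [KM, KY], apply Gram–Schmidt orthonormalization, here to the vectors $e^{tS}v_j$. Write $C=B_+^*B_+$, with $B_+$ upper triangular and positive on the diagonal. The result is

$$(u_1,u_2,\dots)=(e^{tS}v_1,e^{tS}v_2,\dots)B_+^{-1}.$$

Because $e^{tS}$ is bounded and has dense range, the $u_j$ form a complete orthonormal basis of $H$. For $t>0$, both $u_j$ and $Su_j$ are smooth in $t$, and (3.4) says that $a_{ij}=\langle u_i,Su_j\rangle$.

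The skew-Hermitian matrix $G=(\langle u_i,\dot u_j\rangle)$ equals $L-\dot B_+B_+^{-1}$. It has real diagonal and the same strictly lower part as $L$. Hence $G=-P$. Parseval's identity gives

$$\dot a_{ij}=\langle\dot u_i,Su_j\rangle+\langle Su_i,\dot u_j\rangle=(G^*L+LG)_{ij}=(PL-LP)_{ij}.$$

This is (5.2).

*Step 3: the ends of the interval.* The $v_j$ lie in the form domain of $S$. Thus $C\to I$ and $\dot C\to2L_0$ entrywise as $t\downarrow0$. Every component of $L(t)$ is therefore continuous on $[0,\infty)$, with the prescribed initial value. Conservation of (2.6) shows that $\|X(t)\|$ is also continuous. Hence $L(t)$ is continuous in norm.

Since $\rho(h)=\langle u_1,Su_1\rangle$, equation (4.2) gives

$$2\int_0^\infty\|X\|_{1/2}^2\,dt\le\sup\operatorname{spec}S-\rho(h_0). \tag{5.3}$$

So $L$ is a solution, and $h(t)$ converges as $t\to\infty$. By (2.6), $\|X(t)\|$ converges too, and by (5.3) its limit is zero. ∎

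We next prove uniqueness. The argument follows the pattern of the Lions–Prodi proof for the two-dimensional Navier–Stokes equations [LP], with Lemma 3 in place of the interpolation inequality used there.

**Theorem 4.** *Let $L$ be a solution on $[0,T]$ with values in $\mathcal T$. There is $K$, depending only on $L$ and $T$, such that every solution $\hat L$ on $[0,T]$ satisfies*

$$\sup_{[0,T]}\|L-\hat L\|\le K\exp\Big(K\int_0^T\|\hat X\|_{1/2}^2\,dt\Big)\|L(0)-\hat L(0)\|. \tag{5.4}$$

*Proof.* Put $x=X^*v_1$. Then $Lv_1=\rho(h)v_1+x$ and $Pv_1=-x$. For $y\in V$ orthogonal to $v_1$, equation (5.2) becomes

$$\frac d{dt}\langle y,x\rangle=\langle(h+2X^*-\rho(h))y,x\rangle. \tag{5.5}$$

Define $\hat x$ in the same way, and set

$$\eta=h-\hat h,\qquad Y=X-\hat X,\qquad w=x-\hat x,\qquad u=N^{-1/2}w,\qquad z=N^{-1}w.$$

By (2.1), $\|w\|=\|u\|_{1/2}=\|z\|_1=\|Y\|_{1/2}$. Also $\|u\|=\|z\|_{1/2}$, and this is comparable to $\|Y\|$. Thus $F=\|u\|^2+\|\eta\|^2$ is comparable to $\|L-\hat L\|^2$. Put $g=\|X\|_{1/2}+\|\hat X\|_{1/2}\in L^2(0,T)$.

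Subtract the two equations (5.5), and sum over the basis with weights $N^{-1}$. This gives

$$\frac12\frac d{dt}\|u\|^2=\operatorname{Re}\langle(h+2X^*-\rho(h))z,w\rangle+\operatorname{Re}\langle(\eta+2Y^*-\rho(\eta))z,\hat x\rangle. \tag{5.6}$$

The summation is justified in integrated form by dominated convergence, since (5.1) bounds the partial sums by $K(1+g^2)$. By (5.1), the second term of (5.6) is $\lesssim gF^{1/2}\|w\|$.

For the first term, fix $\varepsilon>0$. Since $L([0,T])$ is compact, we can write $X=X'+X''$, where $X'$ is the truncation at a fixed height $m$ and $\|X''(t)\|\le\varepsilon$ for all $t$. Then

$$|\langle X''^*z,w\rangle|\lesssim\varepsilon\|w\|^2+gF^{1/2}\|w\|.$$

By (2.3), the part of $X'$ of height $k$ maps the eigenspace $N=j+k$ to the eigenspace $N=j$ with norm $\lesssim\|X\|\sqrt{j(j+k)}$. Moreover,

$$\sqrt{j(j+k)}\,\Big(\sqrt{(j+k)/j}-1\Big)\le k.$$

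Hence $N^{-1/2}X'N^{1/2}-X'$ is bounded on $H$, uniformly in $t$. Using (2.5), which holds uniformly on $L([0,T])$, we obtain

$$\begin{aligned}
\operatorname{Re}\langle(h+2X'^*)z,w\rangle&\le\langle u,(h+X'+X'^*)u\rangle+K_m\|u\|^2\\
&\le(-c+K_0\varepsilon)\|w\|^2+K'_m\|u\|^2.
\end{aligned}$$

Here $c$ and $K_0$ do not depend on $\varepsilon$. Finally, (1.2) gives $\|\dot\eta\|\lesssim g\|w\|$.

For sufficiently small $\varepsilon$, these estimates add up to

$$\dot F\le-c\|w\|^2+KgF^{1/2}\|w\|+KF\le K'(1+g^2)F.$$

Gronwall's inequality proves (5.4). ∎

**Corollary 1.** *Let $\mathfrak g$ be hyperbolic, and let $L_0\in\bar{\mathfrak g}$ be Hermitian.*

1. *If $L_0$ is future timelike, then (1.2) has exactly one solution on $[0,\infty)$. It is given by (3.4) and (4.1), and converges to an element of $\mathfrak h_{\mathbb R}$. It depends continuously on $L_0$ in the energy norm, uniformly on bounded time intervals.*
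2. *If $L_0$ is future null and $\|X(0)\|_{1/2}<\infty$, the same formulas give a null solution on $[0,\infty)$.*

*Assertion 1 also holds in affine type for Hermitian data with $\delta(h_0)>0$.*

*Proof.* In the first case $L_0\in\mathcal T$, so its form is bounded above and closed on $H^{1/2}$. The solution of Theorem 3 is continuous and conserves $(L|L)$, so it stays future timelike. In affine type it conserves $\delta(h)$. In both cases it stays in $\mathcal T$, and Theorem 4 gives uniqueness. The right side of (5.3) is locally bounded on $\mathcal T$, so (5.4) gives continuous dependence.

In the null case the form is nonpositive by Proposition 1. By Lemma 3 it is the form of a symmetric operator on $V$, and is therefore closable. Theorem 3 applies. ∎

**Remark 1.** For $E_{10}$, the null case is the one selected by the Hamiltonian constraint in [DHN]. There we obtain global existence for all future null data at which the right side of (1.2) converges. We do not prove uniqueness in the energy space for null data, because the proof of Theorem 4 needs (2.5).

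## 6. Behaviors of the solutions

We return to arbitrary symmetrizable $A$ and to $L_0\in\mathfrak g\cap\mathcal T$, not necessarily Hermitian. The solution is continued past its singularities by Theorem 2.

We say that it has the *sorting property* if it has finitely many singularities on $t>0$ and

$$L(t)\to\xi\in\mathfrak h,\qquad \operatorname{Re}\alpha_i(\xi)>0\quad(1\le i\le n).$$

The generator $S$ in (4.1) has compact resolvent, since $H^{1/2}$ embeds compactly in $H$. By sectoriality, each right half-plane contains only finitely many of its eigenvalues. For large $\operatorname{Re}z$,

$$\langle v_i,(z-S)^{-1}v_j\rangle=2\int_0^\infty e^{-2zt}c_{ij}(t)\,dt. \tag{6.1}$$

**Lemma 4.** *In $V(\rho)$ we have $M_-=\exp Y$, where $Y$ is a formal sum of negative root vectors. Each entry of $M_-$ is a fixed polynomial in the ratios $c_{k1}/c_{11}$. The analogous statements hold for $M_+$ and the ratios $c_{1k}/c_{11}$.*

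*Proof.* From (3.1),

$$\dot M_-=2M_-\operatorname{Ad}(e^q)X_-,\qquad \dot M_+=2\big(\operatorname{Ad}(e^{-q})X_+\big)M_+. \tag{6.2}$$

Solve the first equation in the nilpotent groups of the finite height quotients of $\mathfrak n_-$. This gives $M_-=\exp Y$.

The component of $M_-v_1$ of weight $\rho-\alpha$ is $Y_{-\alpha}v_1$ plus a polynomial in components of $Y$ of smaller height. By (2.1) and induction, each $Y_{-\alpha}$ is a polynomial in the entries of $M_-v_1$. By (3.7), these entries are $c_{k1}/c_{11}$. The identities persist under continuation. The proof for $M_+$ is the same. ∎

**Theorem 5.** *Let $L_0\in\mathfrak g\cap\mathcal T$, and let $S$ be its generator in $V(\rho)$. The solution has the sorting property if and only if both of the following hold:*

1. *$S$ has an algebraically simple eigenvalue $z_1$ whose real part exceeds that of every other eigenvalue;*
2. *the Riesz projection $Q$ of $z_1$ satisfies $\langle v_1,Qv_1\rangle\ne0$.*

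*In that case the convergence is exponential, and $z_1=\rho(\xi)$.*

*Proof.* Assume the two conditions. Since the semigroup is holomorphic,

$$e^{2tS}=e^{2z_1t}\big(Q+O(e^{-\varepsilon t})\big)$$

for some $\varepsilon>0$. So $c_{11}=\tau_1\cdots\tau_n$ has finitely many positive zeros, and the ratios in Lemma 4 converge. Thus $M_\pm$ converge entrywise. By (3.3), so do

$$\operatorname{Ad}(e^q)L=M_-^{-1}L_0M_-,\qquad \operatorname{Ad}(e^{-q})L=M_+L_0M_+^{-1}.$$

It follows that $e^{\alpha(q)}X_{\pm\alpha}$ is bounded as $t\to\infty$, for every $\alpha>0$.

Let $v_k$ have weight $\rho-\alpha_i$. By Lemma 4, the only off-diagonal entry in row $k$ of $M_-$ is in the first column. Therefore (3.7) gives

$$e^{-2\alpha_i(q)}=\frac{c_{11}c_{kk}-c_{1k}c_{k1}}{c_{11}^2}=O(e^{-\varepsilon t}),$$

where the last step uses that $Q$ has rank one. Hence $X_\pm$ decay exponentially. By (1.2), $h$ converges exponentially to some $\xi$, and the last display gives $\operatorname{Re}\alpha_i(\xi)\ge\varepsilon/2$.

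Conversely, assume the sorting property. In the finite system (1.2),

$$\dot X_{\pm\alpha}=-\alpha(h)X_{\pm\alpha}+O(\|X_+\|\|X_-\|).$$

Thus $X_\pm$ and $h-\xi$ are $O(e^{-\varepsilon t})$ for some small $\varepsilon>0$, and $q=t\xi+\text{const}+O(e^{-\varepsilon t})$. By (6.2), each leading block of $M_\pm$ converges at the same rate. So (3.7) gives

$$c_{ij}(t)=e^{2\rho(\xi)t}\big(\phi_i\psi_j+O(e^{-\varepsilon t})\big),\qquad\phi_1\psi_1\ne0,$$

with $\varepsilon$ independent of $i$ and $j$.

By (6.1), the only pole of the resolvent in $\operatorname{Re}z>\operatorname{Re}\rho(\xi)-\varepsilon/2$ is $\rho(\xi)$. Its residue has the rank one matrix $(\phi_i\psi_j)$. This proves both conditions. ∎

**Remark 2.** For a matrix $L_0$, the first condition says that its eigenvalues have distinct real parts. Order them by decreasing real part, and let $\Phi$ be the eigenmatrix and $\Psi=\Phi^{-1}$. Then $\langle v_1,Qv_1\rangle=\prod_k\det\Phi_k\det\Psi_k$, a product of leading principal minors. Thus Theorem 5 contains the sorting theorem of [KY], together with its converse.

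**Theorem 6.** *Let $L_0\in\mathcal T$ belong to the split real form of $\mathfrak g$. Suppose that, in some $V(\Lambda_i)$, the function $\langle v_1,(z-S)^{-1}v_1\rangle$ has a pole, and that none of its poles of maximal real part is real. Then the solution blows up in finite time, and its continuation has infinitely many singularities on $t>0$.*

*Proof.* The function $\tau_i$ is real for $t>0$. Suppose that it is eventually of one sign. The abscissa of convergence of (6.1), taken for the entry $c_{11}=\tau_i$, is finite because the transform has a pole. By Landau's theorem, this abscissa is a real pole with no pole to its right. That contradicts the assumption. So $\tau_i$ has infinitely many positive zeros, and Theorem 2 applies. ∎

Outside finite type, we do not claim that Theorems 5 and 6 together cover almost all real data in $\mathcal T$.

## 7. Example

Let $\mathfrak g$ be hyperbolic. We use its principal three-dimensional subalgebra [NO]. Similar solutions for a single imaginary root appear in [KN].

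Define $\rho^\vee$ by $\alpha_i(\rho^\vee)=1$ for all $i$. It is future timelike, so $\Lambda_i(\rho^\vee)<0$. Hence $-\rho^\vee=\sum p_i\alpha_i$ with $p_i>0$. The element $x=\sum\sqrt{p_i}\,e_i/\|e_i\|$ satisfies

$$[\rho^\vee,x]=x,\qquad[x,x^*]=-\rho^\vee.$$

For $L=a\rho^\vee+b_+x+b_-x^*$, equation (1.1) becomes

$$\dot a=-2b_+b_-,\qquad\dot b_\pm=-ab_\pm.$$

The quantity $\kappa^2=a^2-2b_+b_-$ is conserved, and $(L|L)=\kappa^2(\rho^\vee|\rho^\vee)$. Put

$$f(t)=\cosh\kappa t+\frac{a_0}{\kappa}\sinh\kappa t,$$

with $f=1+a_0t$ if $\kappa=0$. Then

$$a=\frac{\dot f}{f},\qquad b_\pm=\frac{b_\pm(0)}{f},\qquad\tau_i=f^{\,2\Lambda_i(\rho^\vee)}. \tag{7.1}$$

The exponents in (7.1) are negative. At a zero of $f$ the tau functions become infinite, which cannot happen in finite type.

Take Hermitian data, with $b_+(0)=\overline{b_-(0)}=b\ne0$. There are three cases.

* If $a_0>\sqrt2|b|$, then $L_0$ is future timelike, and $L(t)\to\kappa\rho^\vee$ with $\kappa>0$. The tau functions are singular at
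$$t=\frac1{2\kappa}\log\frac{a_0-\kappa}{a_0+\kappa}+\frac{\pi\mathrm i k}{\kappa},\qquad k\in\mathbb Z.$$
The arguments of these points tend to $\pm\pi/2$. So the half-plane of holomorphy in Theorem 2 cannot be replaced by a larger sector.
* If $a_0=\sqrt2|b|$, then $L_0$ is future null, and $L(t)=L_0/(1+a_0t)$.
* If $a_0<\sqrt2|b|$, then $f$ has a positive zero, and the solution blows up.

In this family, global forward existence therefore holds exactly on the closed future cone of Corollary 1.

Finally, the vector $\omega=\rho-\alpha_i/2$ is future timelike and commutes with the subalgebra $\mathfrak{sl}_2$ of $\alpha_i$. If $\ell(t)$ solves (1.1) in this $\mathfrak{sl}_2$, then $s\omega+\ell(t)$ solves it in $\mathfrak g$, and its initial value lies in $\mathcal T$ for large $s$. The $2\times2$ solutions of [KY, §7] then show that three behaviors occur inside $\mathcal T$: sorting without a singularity, sorting after a singularity, and infinitely many singularities.
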